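# STATISTICAL INFERENCES FOR PRESMOOTHED FUNCTIONAL DATA: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Functional data are commonly analyzed after each noisy curve has been replaced by a smoothed version. Zhang and Chen (2007) showed that, for local polynomial kernel (LPK) smoothing and sufficiently dense random designs, this substitution does not change the limit laws of the sample mean and covariance functions. We give a short, self-contained proof of their theorem, with the same estimators, rate and sampling threshold. Lagrange interpolation bounds the error of a local fit at one point by its weighted sum of squares, and that sum is small because the fit is an orthogonal projection of bounded rank. The random design then needs only a binomial tail bound. No equivalent kernel, bias or covariance expansion, or local Gram matrix estimate is used. One further lemma gives the $L^2$ form of the theorem, even for discontinuous kernels. The corresponding results for functional linear models and the $L^2$-norm-based test follow in a few lines.

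**1. Introduction.** Suppose that $n$ random curves on an interval $\mathcal T=[a,b]$ are recorded with error at discrete times,

$$(1.1)\qquad y_{ij}=f_i(t_{ij})+\varepsilon_{ij},\qquad j=1,\ldots,n_i;\ i=1,\ldots,n.$$

The individual functions $f_i(t)=\eta(t)+v_i(t)$ are i.i.d. with mean function $\eta(t)$ and covariance function $\gamma(s,t)$. They are independent of the errors and of the design $\mathcal D=\{t_{ij}\}$. Given $\mathcal D$, the errors are centered and uncorrelated, with variances $\sigma^2(t_{ij})$. A standard practice (Ramsay and Silverman [11]) is to smooth each record and treat the reconstructions $\hat f_i$ as if they were the $f_i$.

Zhang and Chen [16] justified this practice for LPK smoothing. Their main result, Theorem 4 of [16], bounds the effect of the substitution on the sample mean and covariance functions and deduces their Gaussian limits. The proof starts from the equivalent kernel approximation of Fan and Gijbels [5]. It expands, in turn, sums of smoothing weights, the conditional moments of the reconstruction errors, and the moments of their average. The remainders must be small for all $n$ curves together.

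Several related results are available. Hall, Müller and Wang [8] obtained a first-order equivalence for the principal components of presmoothed curves. Li and Hsing [10] and Zhang and Wang [17] studied estimators that pool the subjects before smoothing. Degras [4] and Berger, Hermann and Holzmann [1] proved supremum-norm limit theorems for the mean under a fixed common design.

For a single curve, the usual alternative to equivalent kernels is to bound the smoothing weights through the smallest eigenvalue of the local Gram matrix (Tsybakov [14], Section 1.6). Under a random design one then proves that this matrix concentrates near a positive definite one, as in Gaïffas [6] and Ching et al. [3]. These two papers deal with exceptional designs by modifying the estimator, using a ridge term and truncation, respectively.

In this paper we bypass the Gram matrix. A polynomial of degree at most $p$ is controlled by its values at any $p+1$ well-separated points. If the smoothing window contains $N$ disjoint groups of such points, the squared error at its center is at most a constant times $N^{-1}$ times the weighted sum of squares of the error polynomial. This sum has bounded expectation, because a least-squares projection does not enlarge the Taylor remainder and retains only $p+1$ dimensions of the noise. Finally, $N$ is a minimum of binomial counts. These observations make up Lemma 1, and the theorem of [16] follows from it by the Cauchy–Schwarz inequality and the classical central limit theorem. Lemma 2 is needed only for statements in $L^2$.

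The ingredients are classical, and our contribution is their combination. The trace calculation for least squares is in Györfi et al. ([7], Chapter 11), and the LPK fit is described as a projection in [6]. Controlling a local fit through well-spread nodes is familiar from moving least squares (Levin [9], Wendland [15]). Lemma 2 uses the sign-change device from the theory of orthogonal polynomials (Szegő [13], Section 3.3). It makes explicit, in our setting, the known boundedness of weighted least squares over all weights (Stewart [12]).

Section 2 states the main theorem, and Section 3 treats functional linear models. All proofs are in Section 4.

## 2. Basic methodologies.

2.1. *LPK reconstructions and regularity conditions.* Let $\mathcal P$ be the space of polynomials of degree at most $p$, where $p\ge1$ may have either parity. For a subject $i$, a time $t$, a kernel $K$ and a bandwidth $h$, write $z_j=(t_{ij}-t)/h$ and $K_j=K(z_j)$. The LPK reconstruction is

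$$(2.1)\qquad \hat f_i(t)=\hat g(0),\qquad \hat g=\arg\min_{g\in\mathcal P}\sum_{j=1}^{n_i}K_j\{y_{ij}-g(z_j)\}^2 .$$

The design points will be almost surely distinct, so the minimizer is unique when at least $p+1$ of the $K_j$ are positive. Otherwise we set $\hat f_i(t)=0$. Throughout, $s$ and $t$ range over $(a,b)$, and $\gamma_{k,l}=\partial^{k+l}\gamma/\partial s^k\partial t^l$.

CONDITION A.

1. The $t_{ij}$ are i.i.d. with a density $\pi$ on $\mathcal T$, and $0<\pi_0\le\pi(t)\le\pi_1<\infty$.
2. The functions $f_i$ and $\eta$ have $p+1$ continuous derivatives, and $\gamma_{k,l}$ is continuous for $k,l\le p+1$. The functions $\eta(t)$, $\eta^{(p+1)}(t)$, $\gamma(t,t)$, $\gamma_{p+1,p+1}(t,t)$ and $\sigma^2(t)$ are bounded.
3. $K$ is a bounded symmetric probability density that vanishes outside $[-1,1]$.
4. For some $c_0,\delta>0$, every $n_i$ is at least $c_0n^\delta$.

We write $x\lesssim y$ when $x\le Cy$ for a constant $C$ that does not depend on $n$, $i$ or $t$, and $x\asymp y$ when also $y\lesssim x$. The bandwidth and the rate are

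$$(2.2)\qquad h\asymp n^{-\delta/(2p+3)},\qquad \rho_n=n^{-(p+1)\delta/(2p+3)} .$$

REMARK 1. This is the setting of [16], with its conventions written out and without its requirements that $\pi$ be differentiable and $\sigma^2$ continuous. The formulas in [16] divide by $\pi(t)$, and the proof of Theorem 2 there takes the coefficients formed from $1/\pi$, $\sigma^2$, $\eta^{(p+1)}$ and $\gamma_{p+1,p+1}$ to be bounded on $\mathcal T$. The same proof uses "$h=O(n^{-\delta/(2p+3)})$" to mean exact order. If the bounds in A2 and the lower bound in A1 hold only locally, our proofs apply on every compact subinterval of $(a,b)$ near which they hold.

A family $X_{n,i}(t)$ is $O_{\rm UP}(1)$, or uniformly bounded in probability, if

$$(2.3)\qquad \lim_{M\to\infty}\limsup_{n\to\infty}\,\sup_{i,t}\Pr\{|X_{n,i}(t)|>M\}=0 .$$

The same definition applies to functions of $(s,t)$. We write $X_n\sim{\rm AGP}(0,\gamma)$ when the finite-dimensional distributions of $X_n$ converge to those of a centered Gaussian process with covariance $\gamma$. Euclidean norms are denoted by $|\cdot|$, and $L^2$-norms on $\mathcal T$ or $\mathcal T^2$ by $\|\cdot\|$.

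2.2. *The mean and covariance function estimators.* Define

$$\hat\eta(t)=\frac1n\sum_{i=1}^n\hat f_i(t),\qquad \hat\gamma(s,t)=\frac1{n-1}\sum_{i=1}^n\{\hat f_i(s)-\hat\eta(s)\}\{\hat f_i(t)-\hat\eta(t)\}.$$

Let $\tilde\eta$ and $\tilde\gamma$ be the "ideal" estimators obtained by putting $f_i$ in place of $\hat f_i$. Parts (a) and (b) below contain Theorem 4 of [16], together with its Theorem 2. Part (c) gives the same conclusions for the estimators as random elements of $L^2$.

THEOREM 1. *Let Condition A and (2.2) hold.*

(a) *For every $\delta>0$, we have $\hat f_i(t)=f_i(t)+\rho_nO_{\rm UP}(1)$ and*

$$(2.4)\qquad \hat\eta(t)=\tilde\eta(t)+\rho_nO_{\rm UP}(1),\qquad \hat\gamma(s,t)=\tilde\gamma(s,t)+\rho_nO_{\rm UP}(1).$$

(b) *If $\delta>1+1/[2(p+1)]$, then*

$$(2.5)\qquad \sqrt n(\hat\eta-\eta)\sim{\rm AGP}(0,\gamma),\qquad \sqrt n(\hat\gamma-\gamma)\sim{\rm AGP}(0,\gamma^*).$$

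*The second statement holds whenever its limiting covariance*

$$\gamma^*\{(s_1,t_1),(s_2,t_2)\}={\rm E}\{v_1(s_1)v_1(t_1)v_1(s_2)v_1(t_2)\}-\gamma(s_1,t_1)\gamma(s_2,t_2)$$

*is finite. For Gaussian $v_1$, this covariance equals $\gamma(s_1,t_2)\gamma(s_2,t_1)+\gamma(s_1,s_2)\gamma(t_1,t_2)$.*

(c) *For every $\delta>0$, we have $\|\hat\eta-\tilde\eta\|+\|\hat\gamma-\tilde\gamma\|=O_P(\rho_n)$. For $\delta$ as in* (b), *the limits (2.5) hold in distribution in $L^2(\mathcal T)$ and $L^2(\mathcal T^2)$, the second whenever ${\rm E}\|v_1\|^4<\infty$.*

The last moment condition says exactly that $\gamma^*$ has finite trace, which is necessary for the Gaussian limit to lie in $L^2(\mathcal T^2)$. Only two moments of the errors are used.

REMARK 2. The supremum in (2.3) stands outside the probability. This is the uniformity that the pointwise second-moment calculations in [16] address. With the supremum inside, (2.4) is false under Condition A, as the following example shows.

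Take $p=1$, $f_i\equiv0$, uniform $\pi$ and $K$, $n_i=n^{15}$ and $h=n^{-3}$, so that $\rho_n=n^{-6}$. Let the errors be i.i.d., symmetric and independent of $\mathcal D$, with $\Pr(|\varepsilon|>x)=x^{-9/4}$ for $x\ge1$. The largest of the $n^{16}$ absolute errors has exact order $n^{64/9}$ in probability. Let $\tau$ be its design point. Its weight in the fit at $\tau$ is a leverage in an ordinary regression with an intercept. It is therefore at least the reciprocal of the number of points in the window, and that number is $O_P(n^{12})$. At least one of the two equally likely signs of this error makes $|\hat\eta(\tau)|$ as large as its own contribution. That contribution has order at least $n^{64/9-13}=n^{1/9}\rho_n$. Hence $\sup_t|\hat\eta(t)-\tilde\eta(t)|$ is not $O_P(\rho_n)$.

**3. Functional linear models.** We now let $f_i(t)=\mathbf x_i^T\boldsymbol\beta(t)+v_i(t)$ in (1.1), with $\mathbf x_i\in\mathbb R^q$. Condition A is read with each component of $\boldsymbol\beta$ in place of $\eta$. As in [16], the matrix $\mathbf X=[\mathbf x_1,\ldots,\mathbf x_n]^T$ is taken to have full rank.

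3.1. *Estimation of the coefficient functions.* With $\hat{\mathbf f}=[\hat f_1,\ldots,\hat f_n]^T$ and $\mathbf M=\mathbf I_n-\mathbf X(\mathbf X^T\mathbf X)^{-1}\mathbf X^T$, put

$$\hat{\boldsymbol\beta}(t)=(\mathbf X^T\mathbf X)^{-1}\mathbf X^T\hat{\mathbf f}(t),\qquad \hat\gamma(s,t)=(n-q)^{-1}\hat{\mathbf f}(s)^T\mathbf M\hat{\mathbf f}(t).$$

A tilde again marks the version computed from the $f_i$.

CONDITION B. The $\mathbf x_i$ are i.i.d. and independent of the subject effects, the errors and the design. The matrix $\boldsymbol\Omega={\rm E}\mathbf x_1\mathbf x_1^T$ is finite and invertible.

The next result contains Theorem 6 of [16].

THEOREM 2. *Let Conditions A and B and (2.2) hold. Then $\hat{\boldsymbol\beta}-\tilde{\boldsymbol\beta}$ and $\hat\gamma-\tilde\gamma$ are $\rho_nO_{\rm UP}(1)$, and their $L^2$-norms are $O_P(\rho_n)$. If $\delta>1+1/[2(p+1)]$, then*

$$\sqrt n(\hat{\boldsymbol\beta}-\boldsymbol\beta)\sim{\rm AGP}(0,\gamma\,\boldsymbol\Omega^{-1}),$$

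*and the convergence also holds in distribution in $L^2$.*

3.2. *The global test of the covariate effects.* Let $\mathbf C$ be a $k\times q$ matrix of rank $k$, and let $\mathbf c(t)$ be square integrable. The statistic of [16] for $H_0:\mathbf C\boldsymbol\beta=\mathbf c$ is

$$T_n=\|\mathbf w\|^2,\qquad \mathbf w(t)=\{\mathbf C(\mathbf X^T\mathbf X)^{-1}\mathbf C^T\}^{-1/2}\{\mathbf C\hat{\boldsymbol\beta}(t)-\mathbf c(t)\}.$$

To cover local alternatives, we allow $\mathbf c$ to depend on $n$ and consider the condition

$$(3.1)\qquad \sqrt n\,(\mathbf C\boldsymbol\Omega^{-1}\mathbf C^T)^{-1/2}(\mathbf C\boldsymbol\beta-\mathbf c)\to\boldsymbol\mu\quad\text{in }L^2 .$$

Under $H_0$ it holds with $\boldsymbol\mu=0$. Let $\lambda_l$ be the positive eigenvalues of $\gamma$, with orthonormal eigenfunctions $\phi_l$. Put $\boldsymbol\mu_l=\int\boldsymbol\mu(t)\phi_l(t)\,dt$ and $\boldsymbol\mu^\perp=\boldsymbol\mu-\sum_l\boldsymbol\mu_l\phi_l$.

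THEOREM 3. *Let Conditions A and B and (2.2) hold. Then $T_n^{1/2}-\tilde T_n^{1/2}=O_P(\sqrt n\rho_n)$. If also $\delta>1+1/[2(p+1)]$ and (3.1) holds, then $T_n=\tilde T_n+O_P(\sqrt n\rho_n)$ and*

$$(3.2)\qquad T_n\xrightarrow{d}\sum_l\lambda_lA_l+\|\boldsymbol\mu^\perp\|^2,$$

*where the $A_l\sim\chi^2_k(|\boldsymbol\mu_l|^2/\lambda_l)$ are independent.*

REMARK 3. Under $H_0$, and whenever (3.1) holds with $\boldsymbol\mu^\perp=0$, this is the $\chi^2$-type mixture in Theorem 7 of [16]. That theorem is stated without restricting the alternative and without the last term of (3.2), and in that generality it fails. Take $\mathcal T=[0,1]$, $\mathbf x_i=\mathbf C=1$, $\mathbf c=0$, $\beta(t)=t-1/2$, and let $v_i$ be a standard normal variable, constant in $t$. The mixture in [16] is then a central $\chi_1^2$, whereas $T_n/n\to1/12$ in probability.

**4. Technical proofs.** Apart from elementary facts, we use only the central limit theorem in the following form (Bosq [2], Theorem 2.7). If $Z_1,Z_2,\ldots$ are i.i.d. centered elements of a separable Hilbert space with ${\rm E}\|Z_1\|^2<\infty$, then $n^{-1/2}\sum_{i\le n}Z_i$ converges in distribution to the centered Gaussian element with the same covariance.

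Take $n$ so large that $h<\min\{1,(b-a)/2\}$. Condition A4 and (2.2) give $h^{2p+2}+(n_ih)^{-1}\lesssim\rho_n^2$. Condition A2 gives

$$(4.1)\qquad {\rm E}f_i(t)^2+{\rm E}f_i^{(p+1)}(t)^2\lesssim1 .$$

Indeed, the second moment of the $(p+1)$th difference quotient of $v_i$ at $t$ is a mixed difference quotient of $\gamma$. Fatou's lemma therefore yields ${\rm E}v_i^{(p+1)}(t)^2\le\gamma_{p+1,p+1}(t,t)$.

Write $r_i=\hat f_i-f_i$, $\mathbf r=[r_1,\ldots,r_n]^T$ and $\mathbf v=[v_1,\ldots,v_n]^T$, and put

$$R(t)=n^{-1/2}|\mathbf r(t)|,\qquad V(t)=n^{-1/2}|\mathbf v(t)|.$$

LEMMA 1. *Let Condition A and (2.2) hold. There are a constant $c>0$ and events $G_i(t)$, determined by $\mathcal D$, such that for all $i$ and $t$,*

$$\Pr\{G_i(t)^c\}\le(p+1)e^{-cn_ih},\qquad {\rm E}\{r_i(t)^2\,1_{G_i(t)}\}\lesssim\rho_n^2 .$$

PROOF. *Counting.* For some $\kappa>0$, the set $\{z\in[0,1]:K(z)\ge\kappa\}$ has positive measure. Fix subsets $S_0,\ldots,S_p$ of it that have positive measure and mutual distances at least some $d>0$. (Intersect it with the cells of a fine partition and keep every second piece of positive measure.) When $t$ is in the right half of $\mathcal T$, replace each $S_l$ by $-S_l$. Then $t+hS_l\subset\mathcal T$ in either case.

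The number $B_l$ of $z_j$ in $S_l$ is binomial with mean $m_l\ge8cn_ih$, where $8c=\pi_0\min_l{\rm Leb}(S_l)$. By Markov's inequality,

$$\Pr(B_l\le m_l/2)\le e^{m_l/2}\,{\rm E}e^{-B_l}\le e^{m_l/2-(1-1/e)m_l}\le e^{-m_l/8}.$$

Put $N=\min_lB_l$ and $G_i(t)=\{N\ge4cn_ih\}$. This gives the first assertion. From now on we work on $G_i(t)$, where the fit (2.1) is unique.

*Interpolation.* For $g\in\mathcal P$ and any points $x_l\in S_l$, Lagrange's formula reads

$$g(0)=\sum_{l=0}^pg(x_l)\prod_{l'\ne l}\frac{x_{l'}}{x_{l'}-x_l}.$$

Each product is at most $d^{-p}$ in absolute value and $K(x_l)\ge\kappa$, so $g(0)^2\lesssim\sum_lK(x_l)g(x_l)^2$. The $z_j$ contain $N$ disjoint such groups of points. Adding over the groups gives

$$(4.2)\qquad N\,g(0)^2\lesssim\sum_jK_j\,g(z_j)^2 .$$

*Projection.* Let $g_0\in\mathcal P$ be the Taylor polynomial of $z\mapsto f_i(t+hz)$ at $0$. The remainders are

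$$\zeta_j=f_i(t_{ij})-g_0(z_j)=\frac{(hz_j)^{p+1}}{p!}\int_0^1(1-x)^pf_i^{(p+1)}(t+xhz_j)\,dx .$$

By (4.1), ${\rm E}(\zeta_j^2\mid\mathcal D)\lesssim h^{2p+2}$ whenever $K_j>0$. Let $\mathbf H$ be the orthogonal projection of $\mathbb R^{n_i}$ onto $\{(K_j^{1/2}g(z_j))_j:g\in\mathcal P\}$. It depends only on $\mathcal D$, and its trace is $p+1$.

Now take $g=\hat g-g_0$, so that $g(0)=r_i(t)$. The definition (2.1) says that

$$\big(K_j^{1/2}g(z_j)\big)_j=\mathbf H\big(K_j^{1/2}\zeta_j\big)_j+\mathbf H\big(K_j^{1/2}\varepsilon_{ij}\big)_j .$$

Since $\mathbf H$ is a contraction and the errors are uncorrelated, (4.2) gives

$$N\,{\rm E}\{r_i(t)^2\mid\mathcal D\}\lesssim\sum_jK_j{\rm E}(\zeta_j^2\mid\mathcal D)+\sum_jH_{jj}K_j\sigma^2(t_{ij})\lesssim h^{2p+2}\sum_jK_j+1 .$$

As $N\ge4cn_ih$ on $G_i(t)$ and ${\rm E}\sum_jK_j\le\pi_1n_ih$, we conclude that

$${\rm E}\{r_i(t)^21_{G_i(t)}\}\lesssim h^{2p+2}+(n_ih)^{-1}\lesssim\rho_n^2 .\qquad\square$$

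Lemma 1 suffices for Theorem 1(a) and (b). To integrate over $t$, we also need a crude bound outside $G_i(t)$.

LEMMA 2. *Let Condition A and (2.2) hold. Then $\|R\|=O_P(\rho_n)$.*

PROOF. Put $\Delta_i=(nn_i)^{-2}$. Let $F$ be the event that, for every $i$, the design points of subject $i$ are at least $2\Delta_i$ apart. A union bound over pairs gives $\Pr(F^c)\lesssim\sum_in_i^2\Delta_i=1/n$. On $F$ the $z_j$ are also at least $2\Delta_i$ apart, since $h<1$.

Fix $i$ and $t$, and suppose that $F$ occurs and the fit is unique. Let $L\in\mathcal P$ represent evaluation at $0$ for the inner product $\sum_jK_jg_1(z_j)g_2(z_j)$, and put $\omega_j=K_jL(z_j)$. By this definition and the normal equations,

$$\sum_j\omega_jg(z_j)=g(0)\quad(g\in\mathcal P),\qquad \hat f_i(t)=\sum_j\omega_jy_{ij}.$$

Listed in the order of the $z_j$, the nonzero $\omega_j$ change sign at most $p$ times, because $L\in\mathcal P$. Let $g\in\mathcal P$ be the monic polynomial whose zeros are the midpoints of the gaps at which these changes occur. Then the nonzero terms $\omega_jg(z_j)$ all have the same sign. Moreover, $|g(z_j)|\ge\Delta_i^p$ when $\omega_j\ne0$, and $|g(0)|\le1$ because the zeros lie in $[-1,1]$. Hence $\sum_j|\omega_j|\le\Delta_i^{-p}$.

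Minkowski's inequality and (4.1) now give ${\rm E}\{r_i(t)^2\mid\mathcal D\}\lesssim(nn_i)^{4p}$ on $F$. The same bound holds when the fit is not unique, since then $\hat f_i(t)=0$. By Lemma 1,

$${\rm E}\{r_i(t)^21_F\}\lesssim\rho_n^2+(nn_i)^{4p}e^{-cn_ih}.$$

Condition A4 and (2.2) imply $n\lesssim n_i^{1/\delta}$ and $n_i\lesssim(n_ih)^2$. The last term is therefore $\lesssim(n_ih)^{-1}\lesssim\rho_n^2$. Averaging over $i$ and integrating over $t$ gives ${\rm E}(\|R\|^21_F)\lesssim\rho_n^2$, and Markov's inequality finishes the proof. $\square$

PROOF OF THEOREM 1. (a) Let $G(t)=\bigcap_iG_i(t)$. Since $\min_in_ih$ grows at least as a positive power of $n$, Lemma 1 gives

$$\sup_t\Pr\{G(t)^c\}\to0,\qquad {\rm E}\{R(t)^21_{G(t)}\}\lesssim\rho_n^2 .$$

By Markov's inequality, $R(t)$ is $\rho_nO_{\rm UP}(1)$, and so is $r_i(t)$. Also $V(t)=O_{\rm UP}(1)$, because ${\rm E}V(t)^2=\gamma(t,t)$.

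Let $\mathbf M$ be the orthogonal projection of $\mathbb R^n$ that subtracts the average. Then

$$(n-1)\{\hat\gamma(s,t)-\tilde\gamma(s,t)\}=\mathbf v(s)^T\mathbf M\mathbf r(t)+\mathbf r(s)^T\mathbf M\mathbf v(t)+\mathbf r(s)^T\mathbf M\mathbf r(t).$$

The Cauchy–Schwarz inequality gives

$$(4.3)\qquad\begin{aligned}|\hat\eta(t)-\tilde\eta(t)|&\le R(t),\\ |\hat\gamma(s,t)-\tilde\gamma(s,t)|&\le2\{V(s)R(t)+R(s)V(t)+R(s)R(t)\},\end{aligned}$$

and (2.4) follows.

(b) The condition on $\delta$ says that $\sqrt n\rho_n\to0$. By (a), we may replace $\hat\eta$ and $\hat\gamma$ by $\tilde\eta$ and $\tilde\gamma$. With $\bar v=n^{-1}\sum_iv_i$, we have $\tilde\eta=\eta+\bar v$ and $(n-1)\tilde\gamma(s,t)=\sum_iv_i(s)v_i(t)-n\bar v(s)\bar v(t)$. Since ${\rm E}\bar v(t)^2=\gamma(t,t)/n$, it follows that

$$(4.4)\qquad\begin{aligned}\sqrt n\{\tilde\eta(t)-\eta(t)\}&=n^{-1/2}\sum_iv_i(t),\\ \sqrt n\{\tilde\gamma(s,t)-\gamma(s,t)\}&=n^{-1/2}\sum_i\{v_i(s)v_i(t)-\gamma(s,t)\}+o_P(1).\end{aligned}$$

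The remainder is $o_P(1)$ both pointwise and in $L^2$. The summands are i.i.d. and centered, with covariances $\gamma$ and $\gamma^*$. The multivariate central limit theorem gives (2.5). The Gaussian form of $\gamma^*$ is the usual formula for a fourth mixed normal moment.

(c) Taking $L^2$-norms in (4.3) gives

$$\|\hat\eta-\tilde\eta\|\le\|R\|,\qquad \|\hat\gamma-\tilde\gamma\|\le4\|V\|\,\|R\|+2\|R\|^2 .$$

Both bounds are $O_P(\rho_n)$, by Lemma 2 and ${\rm E}\|V\|^2=\int\gamma(t,t)\,dt<\infty$. The summands in (4.4) have expected squared norms at most ${\rm E}\|v_1\|^2$ and ${\rm E}\|v_1\|^4$, so the central limit theorem applies in $L^2$. $\square$

PROOF OF THEOREM 2. The two lemmas use the $f_i$ only through their smoothness, their independence of $\mathcal D$ and (4.1). All three persist under Condition B. Since $\mathbf M\mathbf X=0$, the second bound in (4.3) is unchanged for $n\ge2q$. The first is replaced by

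$$|\hat{\boldsymbol\beta}(t)-\tilde{\boldsymbol\beta}(t)|\le\lambda_{\min}(\mathbf X^T\mathbf X/n)^{-1/2}R(t).$$

As $\mathbf X^T\mathbf X/n\to\boldsymbol\Omega$ in probability, the rates follow as before. Finally,

$$\sqrt n(\tilde{\boldsymbol\beta}-\boldsymbol\beta)=(\mathbf X^T\mathbf X/n)^{-1}\,n^{-1/2}\sum_i\mathbf x_iv_i ,$$

where the $\mathbf x_iv_i$ are i.i.d. and centered with covariance $\gamma(s,t)\boldsymbol\Omega$. The central limit theorem and Slutsky's lemma give the limit, in finite dimensions and in $L^2$. It transfers to $\hat{\boldsymbol\beta}$ because $\sqrt n\rho_n\to0$. $\square$

PROOF OF THEOREM 3. We have $\mathbf w-\tilde{\mathbf w}=\mathbf B\mathbf r$, where

$$\mathbf B=\{\mathbf C(\mathbf X^T\mathbf X)^{-1}\mathbf C^T\}^{-1/2}\mathbf C(\mathbf X^T\mathbf X)^{-1}\mathbf X^T .$$

Since $\mathbf B\mathbf B^T=\mathbf I_k$, Lemma 2 gives $|T_n^{1/2}-\tilde T_n^{1/2}|\le\sqrt n\|R\|=O_P(\sqrt n\rho_n)$.

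Under (3.1), the preceding proof shows that $\tilde{\mathbf w}\to\mathbf Z+\boldsymbol\mu$ in distribution in $L^2$, where $\mathbf Z$ is centered Gaussian with covariance $\gamma(s,t)\mathbf I_k$. Expand $\mathbf Z=\sum_l\lambda_l^{1/2}\boldsymbol\xi_l\phi_l$, with independent $\boldsymbol\xi_l\sim N(0,\mathbf I_k)$. By the continuous mapping theorem and Parseval's identity,

$$\tilde T_n\xrightarrow{d}\|\mathbf Z+\boldsymbol\mu\|^2=\sum_l\lambda_l\,|\boldsymbol\xi_l+\lambda_l^{-1/2}\boldsymbol\mu_l|^2+\|\boldsymbol\mu^\perp\|^2 .$$

In particular, $\tilde T_n=O_P(1)$. When $\sqrt n\rho_n\to0$, the bound on the square roots therefore gives $T_n-\tilde T_n=O_P(\sqrt n\rho_n)$, and (3.2) follows. $\square$
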